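\documentclass[11pt]{scrartcl}
\KOMAoptions{abstract=true,DIV=12}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate[1]{label={(\roman*)},itemsep=0pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ent}{\varepsilon_n(D_\sigma)}

\title{A Short Proof of Fischer's Bounds on the Entropy Numbers of Diagonal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Fischer's bounds on the entropy numbers of diagonal operators $D_\sigma:\ell_p\to\ell_q$, $0<p,q\leq\infty$, including all of his optimality statements. One elementary count of lattice points yields both the upper and the lower bounds, for $p<q$ as well as for $p>q$. For $p>q$ we obtain the matching lower bound by grouping the coordinates into residue classes. This step needs no regularity assumption, so in this case Fischer's bound is optimal for every non-increasing diagonal sequence.
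\end{abstract}

\section{Introduction and Main Results}

The entropy numbers of an operator measure how well the image of the unit ball can be approximated by finite sets. They control eigenvalues of compact operators and describe the size of function classes, see e.g.\ \cite{CaSt,EdTr}. After expansion in a suitable basis, many such questions become questions about diagonal operators between sequence spaces. The purpose of this note is to simplify the proof of the two main theorems of Fischer \cite{Fi} on these operators.

Throughout, $0<p,q\leq\infty$, all spaces are real, $1/\infty\coloneqq0$, and $\sigma=(\sigma_k)_{k\geq1}$ is a positive, non-increasing null sequence. If $p>q$, we define $r$ by $1/r=1/q-1/p$, assume $\sigma\in\ell_r$, and write
\[
\tau_k\coloneqq\Bigl(\sum_{j\geq k}\sigma_j^r\Bigr)^{1/r}.
\]
The operator $D_\sigma:\ell_p\to\ell_q$ maps $(x_k)_{k\geq 1}$ to $(\sigma_kx_k)_{k\geq 1}$. Its $n$-th entropy number $\ent$ is the infimum of all $\varepsilon>0$ for which $n$ closed balls of radius $\varepsilon$ in $\ell_q$ cover $D_\sigma B_{\ell_p}$, where $B_{\ell_p}$ is the closed unit ball of $\ell_p$.

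The notation $x_n\preccurlyeq y_n$ means that $x_n\leq cy_n$ for all $n\geq1$ with $c$ independent of $n$, and $x_n\asymp y_n$ means that this holds in both directions. To treat all exponents at once we put
\[
\gamma\coloneqq\frac1q-\frac1p,\qquad
t_k\coloneqq\begin{cases}\sigma_k,&p\leq q,\\ \tau_k,&p>q,\end{cases}
\]
and
\[
U_n\coloneqq\sup_{k\geq1}\Bigl(\frac1n\prod_{i=1}^k(t_k+k^\gamma\sigma_i)\Bigr)^{1/k},
\qquad
V_n\coloneqq\sup_{k\geq1}\,k^\gamma\Bigl(\frac1n\prod_{i=1}^k\sigma_i\Bigr)^{1/k}.
\]
Clearly $V_n\leq U_n$.

\begin{thm}[Bound for $p<q$]\label{thm:less}
Let $0<p<q\leq\infty$ and $1/s=1/p-1/q$. Then
\[
\ent\preccurlyeq U_n=\sup_{k\geq1}\,k^{-1/s}\Bigl(\frac1n\prod_{i=1}^k(\sigma_i+k^{1/s}\sigma_k)\Bigr)^{1/k}.
\]
Moreover, $\ent\asymp U_n\asymp V_n$ provided that, for some $b>1$,
\begin{equation}\label{eq:exp}\tag{EXP}
\sup_{i\leq k}\frac{\sigma_kb^k}{\sigma_ib^i}<\infty.
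\end{equation}
\end{thm}

This is \cite[Theorem~1.1]{Fi}. The next theorem contains \cite[Theorem~1.2]{Fi}.

\begin{thm}[Bound for $p>q$]\label{thm:greater}
Let $0<q<p\leq\infty$ and $\sigma\in\ell_r$. Then
\begin{equation}\label{eq:main}
\ent\asymp U_n=\sup_{k\geq1}\Bigl(\frac1n\prod_{i=1}^k(\tau_k+k^{1/r}\sigma_i)\Bigr)^{1/k}
\end{equation}
with constants depending only on $p$ and $q$. In two cases this expression simplifies:
\begin{enumerate}
\item If $\tau_n\preccurlyeq\sigma_nn^{1/r}$ \textup{(ALP)}, then $\ent\asymp U_n\asymp V_n$.
\item If $\tau_n\succcurlyeq\sigma_nn^{1/r}$ \textup{(AMP)}, then $\ent\asymp U_n\asymp\tau_{\lfloor\log_2n\rfloor+1}$.
\end{enumerate}
\end{thm}

In \cite{Fi} the lower bound in \eqref{eq:main} is proved only under (ALP) or (AMP), and optimality is left open otherwise. To the best of our knowledge the general case is new. For a sequence that satisfies neither condition, take $\sigma_j=(l!)^{-2/r}$, where $l$ is the least positive integer with $j\leq l!$. Then $j\sigma_j^r/\tau_j^r$ is of order $l$ at $j=l!$ and of order $1/l$ at $j=l!+1$.

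We briefly place these results in the literature. For $p=q\geq 1$, Gordon, K\"onig, and Sch\"utt \cite[Proposition~1.7]{GKS} proved $\ent\asymp V_n$. Since $U_n\leq2V_n$ whenever $p=q$, this also follows from Section~\ref{sec:bounds}. For $p\neq q$, K\"uhn \cite{K05} treated polynomial and logarithmic types of decay. His results show that $U_n$ is not the correct order for $p<q$ and $\sigma_k=1/k$, so the assumption \eqref{eq:exp} cannot simply be dropped. The formula $\ent\asymp\tau_{\lfloor\log_2n\rfloor+1}$ is due to K\"uhn \cite{K08}, under the condition $\tau_n\asymp\tau_{2n}$, which is equivalent to (AMP) by \cite[Lemma~A.3]{Fi}. More recently, Allard and B\"olcskei \cite{AB1,AB2} obtained finer asymptotics for $p,q\geq1$ and exponentially decaying or regularly varying sequences. None of these results is used below.

The proof in \cite{Fi} passes from entropy numbers to covering and packing numbers, estimates the volume of a Minkowski sum, and uses the volumes of $\ell_p$-balls together with Stirling's formula. It derives the two upper bounds separately. In the case (AMP) it also relies on the theory of $\mathcal O$-regular variation and takes the lower bound from \cite{K08}. We replace the geometric tools by a single counting lemma, K\"uhn's theorem by a choice of test vectors, and regular variation by Bernoulli's inequality.

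Several ingredients are borrowed. The choice of the truncation index in Lemma~\ref{lem:upper}, and its use to bring in $t_k$, are those of \cite{Fi}, which builds on \cite{GKS} and Oloff \cite{Ol}. Our estimates of $U_n$ under (EXP), (ALP), and (AMP) follow the outline in \cite{Fi}. Rounding to a grid and counting lattice points are classical in this subject \cite{KT,Mi}. Bounding such a count by a product of one-dimensional sums is also standard, see e.g.\ \cite{MO}, as is the use of disjointly supported vectors to embed $\ell_p^k$ into $\ell_p$. What we add is the use of one count for both bounds and the choice of residue classes as supports.

\section{Proofs}

We write $\|\cdot\|_u$ for the (quasi-)norm of $\ell_u$ and for its analogue on $\R^k$. The sequence $(t_k)_{k\geq 1}$ is positive and non-increasing, tends to zero, and satisfies
\begin{equation}\label{eq:tail}
\|(\sigma_jx_j)_{j\geq k}\|_q\leq t_k\qquad\text{for all }x\in B_{\ell_p}.
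\end{equation}
This follows from $\|x\|_q\leq\|x\|_p$ if $p\leq q$ and from H\"older's inequality if $p>q$. Moreover, two points in a ball of radius $\varepsilon$ in $\ell_q$ have distance at most $2^{1+1/q}\varepsilon$, because $|\xi-\eta|\leq2\max\{|\xi|,|\eta|\}$ for real $\xi,\eta$.

\begin{lem}[Counting]\label{lem:count}
Let $0<u\leq\infty$ and $k\geq1$.
\begin{enumerate}
\item\label{it:mean} If $y\in\R^k$ and $\|y\|_u\leq k^{1/u}$, then $\prod_{i=1}^k\max\{1,|y_i|\}\leq2^{k/u}$.
\item\label{it:count} For $a_1,\ldots,a_k>0$ the set $Z\coloneqq\{z\in\Z^k:\|(z_i/a_i)_{i=1}^k\|_u\leq k^{1/u}\}$ satisfies
\[
\#Z\leq4^{k/u}\prod_{i=1}^k(1+4a_i).
\]
\end{enumerate}
\end{lem}

\begin{proof}
\ref{it:mean} This is trivial for $u=\infty$. For $u<\infty$ the inequality of arithmetic and geometric means gives
\[
\prod_{i=1}^k\max\{1,|y_i|\}^u\leq\prod_{i=1}^k(1+|y_i|^u)\leq\Bigl(1+\frac{\|y\|_u^u}{k}\Bigr)^k\leq2^k.
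\]
\ref{it:count} The function $f(\xi)\coloneqq\max\{1,|\xi|\}^{-2}$ is even, non-increasing on $[0,\infty)$, and has integral $4$ over $\R$. Hence $\sum_{j\in\Z}f(j/a)\leq1+4a$ for $a>0$. By \ref{it:mean}, every $z\in Z$ satisfies $\prod_if(z_i/a_i)\geq4^{-k/u}$. Therefore
\[
4^{-k/u}\,\#Z\leq\sum_{z\in\Z^k}\prod_{i=1}^kf(z_i/a_i)=\prod_{i=1}^k\sum_{j\in\Z}f(j/a_i)\leq\prod_{i=1}^k(1+4a_i).\qedhere
\]
\end{proof}

\subsection{Entropy Bounds}\label{sec:bounds}

The next two lemmas hold for all $0<p,q\leq\infty$ and all $n\geq1$.

\begin{lem}[Lower Bound]\label{lem:lower}
Let $g_1,\ldots,g_k\in B_{\ell_p}$ be non-zero vectors with disjoint supports and let $w_i\coloneqq\|D_\sigma g_i\|_q$. Then, with $c_q\coloneqq8^{-1/q}/10$,
\[
\ent\geq c_q\,k^\gamma\Bigl(\frac1n\prod_{i=1}^kw_i\Bigr)^{1/k}.
\]
In particular, the unit vectors give $\ent\geq c_qV_n$.
\end{lem}

\begin{proof}
Suppose that $n$ balls of radius $\varepsilon$ cover $D_\sigma B_{\ell_p}$. Put $\delta\coloneqq2^{1+1/q}\varepsilon$ and $a_i\coloneqq k^\gamma w_i/\delta$. There are at least $a_1\cdots a_k$ points $z\in\Z^k$ with $|z_i|\leq a_i$ for all $i$. For each of them let
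\[
x(z)\coloneqq k^{-1/p}\sum_{i=1}^k\frac{z_i}{a_i}\,g_i=\delta k^{-1/q}\sum_{i=1}^k\frac{z_i}{w_i}\,g_i.
\]
As the supports are disjoint, the first expression shows $x(z)\in B_{\ell_p}$, and the second shows
\[
\|D_\sigma x(z)-D_\sigma x(z')\|_q=\delta k^{-1/q}\|z-z'\|_q.
\]
If $D_\sigma x(z)$ and $D_\sigma x(z')$ lie in the same ball, their distance is at most $\delta$, so $\|z-z'\|_q\leq k^{1/q}$. By Lemma~\ref{lem:count}\,\ref{it:count}, with $u=q$ and all weights equal to one, each ball therefore contains at most $(5\cdot4^{1/q})^k$ of the points $D_\sigma x(z)$. Hence $a_1\cdots a_k\leq n(5\cdot4^{1/q})^k$, and solving for $\varepsilon$ proves the claim.
\end{proof}

\begin{lem}[Upper Bound]\label{lem:upper}
We have $\ent\leq2^{1/q}\,4^{1+1/p}\,U_n$.
\end{lem}

\begin{proof}
Let $\varepsilon\coloneqq4^{1+1/p}U_n$. If $\varepsilon\geq t_1$, then one ball of radius $\varepsilon$ suffices by \eqref{eq:tail}. Otherwise choose $k\geq1$ with $t_{k+1}\leq\varepsilon<t_k$, and put $h\coloneqq\varepsilon k^{-1/q}$ and $a_i\coloneqq k^\gamma\sigma_i/\varepsilon$.

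Given $x\in B_{\ell_p}$, round $\sigma_ix_i/h$ towards zero to an integer $z_i$ for $i=1,\ldots,k$. We approximate $D_\sigma x$ by $(hz_1,\ldots,hz_k,0,0,\ldots)$. The error in $\ell_q$ is at most $k^{1/q}h=\varepsilon$ on the first $k$ coordinates and, by \eqref{eq:tail}, at most $t_{k+1}\leq\varepsilon$ on the others. So it is at most $2^{1/q}\varepsilon$ in total.

Since $|z_i|/a_i\leq k^{1/p}|x_i|$, the vector $z$ belongs to the set $Z$ of Lemma~\ref{lem:count}\,\ref{it:count} with $u=p$. Using $1<t_k/\varepsilon$, we see that the number of approximating points is at most
\[
4^{k/p}\prod_{i=1}^k\Bigl(1+\frac{4k^\gamma\sigma_i}{\varepsilon}\Bigr)
\leq\Bigl(\frac{4^{1+1/p}}{\varepsilon}\Bigr)^k\prod_{i=1}^k(t_k+k^\gamma\sigma_i)
\leq\Bigl(\frac{4^{1+1/p}}{\varepsilon}\Bigr)^k\,n\,U_n^k=n.\qedhere
\]
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:less}]
Lemmas~\ref{lem:lower} and \ref{lem:upper} give $V_n\preccurlyeq\ent\preccurlyeq U_n$, so we only need $U_n\preccurlyeq V_n$ under \eqref{eq:exp}. This condition says $\sigma_k/\sigma_i\leq cb^{i-k}$ for $i\leq k$. Summing a geometric series, we find $K>0$ with $\sum_{i=1}^k(\sigma_k/\sigma_i)^s\leq K^s$ for all $k$. Thus the numbers $y_i\coloneqq k^{1/s}\sigma_k/(K\sigma_i)$, $i\leq k$, satisfy $\|y\|_s\leq k^{1/s}$, and
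\[
\sigma_i+k^{1/s}\sigma_k=\sigma_i(1+Ky_i)\leq(1+K)\,\sigma_i\max\{1,y_i\}.
\]
Multiplying over $i\leq k$ and applying Lemma~\ref{lem:count}\,\ref{it:mean} yields $U_n\leq2^{1/s}(1+K)V_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:greater}]
The upper bound in \eqref{eq:main} is Lemma~\ref{lem:upper}. For the lower bound fix $k\geq1$ and put, for $i=1,\ldots,k$,
\[
A_i\coloneqq\{i,\,i+k,\,i+2k,\ldots\},\qquad w_i\coloneqq\Bigl(\sum_{j\in A_i}\sigma_j^r\Bigr)^{1/r}.
\]
Let $g_i$ have the entries $(\sigma_j/w_i)^{r/p}$ for $j\in A_i$ and zero elsewhere. Then $\|g_i\|_p=1$, and $1+r/p=r/q$ gives $\|D_\sigma g_i\|_q=w_i$. Since $\sigma$ is non-increasing, each term $\sigma_j^r$ of $w_i^r$ is at least the mean of $\sigma_j^r,\ldots,\sigma_{j+k-1}^r$. Summing over $j\in A_i$ gives $w_i^r\geq\tau_i^r/k\geq\tau_k^r/k$. We also have $w_i\geq\sigma_i$, and so
\[
2k^{1/r}w_i\geq\tau_k+k^{1/r}\sigma_i.
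\]
Applying Lemma~\ref{lem:lower} and taking the supremum over $k$ gives $\ent\geq c_qU_n/2$. This proves \eqref{eq:main}. It remains to evaluate $U_n$ in the two special cases.

\medskip
(ALP) Here $\tau_k\leq ck^{1/r}\sigma_k\leq ck^{1/r}\sigma_i$ for $i\leq k$, and hence $V_n\leq U_n\leq(1+c)V_n$.

\medskip
(AMP) Let $m\coloneqq\lfloor\log_2n\rfloor+1$, so that $2^{m-1}\leq n<2^m$. The term $k=m$ of the supremum shows $U_n\geq\tau_mn^{-1/m}\geq\tau_m/2$.

For the converse, (AMP) says that $i\sigma_i^r/\tau_i^r$ is bounded. In particular, the positive numbers $\tau_{i+1}^r/\tau_i^r=1-\sigma_i^r/\tau_i^r$ tend to one. So there is an integer $N\geq1$ with $i\sigma_i^r\leq N\tau_{i+1}^r$ for all $i\geq1$. By Bernoulli's inequality,
\[
\tau_i^r=\tau_{i+1}^r+\sigma_i^r\leq\Bigl(1+\frac Ni\Bigr)\tau_{i+1}^r\leq\Bigl(\frac{i+1}{i}\Bigr)^N\tau_{i+1}^r,
\]
that is, $i^{N/r}\tau_i$ is non-decreasing. Now fix $k\geq1$ and put $M\coloneqq k+m-1$ and $\alpha\coloneqq(N+1)/r$. Since $M\geq k$ and $M\geq m$, we obtain for $i\leq k$
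\[
\tau_k+k^{1/r}\sigma_i
\leq2\Bigl(\frac{NM}{i}\Bigr)^{1/r}\tau_i
\leq2N^{1/r}\Bigl(\frac Mi\Bigr)^{\alpha}\tau_M
\leq2N^{1/r}\Bigl(\frac Mi\Bigr)^{\alpha}\tau_m.
\]
The inequality $\xi^k/k!\leq e^\xi$ at $\xi=M/(2\alpha)$, together with $e^{M/2}\leq2^M\leq2^kn$, gives
\[
\prod_{i=1}^k\Bigl(\frac Mi\Bigr)^\alpha=\Bigl(\frac{M^k}{k!}\Bigr)^\alpha\leq(2\alpha)^{\alpha k}e^{M/2}\leq(2\alpha)^{\alpha k}\,2^kn.
\]
The last two displays show that every term of the supremum defining $U_n$ is at most $4N^{1/r}(2\alpha)^\alpha\,\tau_m$. Hence $U_n\asymp\tau_m$.
\end{proof}

\end{document}
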